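\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}

\title[Absence of condensation in two dimensions]{Absence of condensation for two-dimensional 4-wave kinetic equations with radially decreasing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimension two, the 4-wave kinetic equation of the cubic Schr\"odinger equation and the Boltzmann--Nordheim equation for bosons have global conservative solutions that carry no condensate at any positive time. The data are radially nonincreasing, have a finite third moment in the energy variable, and are of arbitrary size. They may contain a Dirac mass at the origin, which then disappears instantly. The mass near the origin obeys an explicit logarithmic bound, which is uniform for large times in the Boltzmann--Nordheim case.
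\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory describes a large system of weakly interacting waves through a kinetic equation for its spectrum; see the books \cite{ZLF,Naz}. One of its best known predictions is that the mass of a random Schr\"odinger field drifts towards low frequencies, where it may accumulate in a Dirac mass, called the condensate. The same mechanism is behind Nordheim's kinetic description \cite{Nor} of a Bose gas. The two-dimensional case is the one that arises in nonlinear optics \cite{DNPZ} and for planar Bose gases.

This paper concerns the equation
\begin{equation}\label{eq}
\partial_t f=Q[f]:=Q_3[f]+\sigma Q_2[f],\qquad \bk_1\in\mathbb R^2,\quad t>0,
\end{equation}
\begin{align*}
Q_3[f]&=\frac2\pi\iiint_{\mathbb R^6}\delta(\Sigma)\delta(\Omega)\big[f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big]\dd\bk_2\dd\bk_3\dd\bk_4,\\
Q_2[f]&=\frac2\pi\iiint_{\mathbb R^6}\delta(\Sigma)\delta(\Omega)\big[f_3f_4-f_1f_2\big]\dd\bk_2\dd\bk_3\dd\bk_4,
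\end{align*}
where $f_i=f(t,\bk_i)$, $\omega_i=|\bk_i|^2$, $\Sigma=\bk_1+\bk_2-\bk_3-\bk_4$ and $\Omega=\omega_1+\omega_2-\omega_3-\omega_4$. For $\sigma=0$ this is the 4-wave kinetic equation. For $\sigma>0$ it is the Boltzmann--Nordheim equation with contact interaction.

In dimension three, finite time condensation of radial solutions was established by Escobedo and Vel\'azquez \cite{EV1,EV2} and by Lu \cite{Lu}. It was extended to general dispersion relations by Staffilani and Tran \cite{ST}, and to other collision kernels by Cai and Lu \cite{CL} and by Luo and Liu \cite{LL1,LL2}. Condensation has been ruled out when the kernel degenerates fast enough at low frequencies \cite{CL,LL2}, and under a smallness condition on the data \cite{LiLu}.

In dimension two the equilibria have no condensate, and for this reason none is expected to form; see for instance \cite{CJPPR}. Lu and Zhang \cite{LZ} constructed global radial measure solutions of the planar Boltzmann--Nordheim equation, for a class of kernels including hard disks, and proved that there is no condensation in the limit $t\to\infty$. Arkeryd and Nouri \cite{AN} obtained solutions with planar velocities that exist as long as they stay bounded. Global regularity is known for the Fokker--Planck model of planar bosons \cite{CCLR}. For \eqref{eq} with large data, it has to our knowledge remained open whether a condensate can appear, or survive, at finite times. Scaling does not forbid it. A mass $m$ located at frequencies of order $x$ evolves on the time scale $x/m^2$, exactly as in dimension three, and these times are summable over dyadic $x$.

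We answer this question for radially nonincreasing data, a class that contains Gaussians and truncated Bose--Einstein and Rayleigh--Jeans distributions. Theorem \ref{main} gives a global solution which is an integrable function at every positive time, even if the datum has a condensate. The proof has two ingredients. First, the flow preserves radial monotonicity. Second, monotone solutions satisfy at low frequencies the one-sided inequality
\begin{equation}\label{intro}
xf(t,x)\ \ge\ \varepsilon(t)\Big(\int_0^xf(t,\omega)\dd\omega\Big)^K,\qquad x=|\bk|^2,
\end{equation}
with a universal exponent $K$. The left side is the local Rayleigh--Jeans temperature. In dimension two it is also the mass per logarithmic scale. By \eqref{intro}, a condensate would force a fixed amount of mass into each of infinitely many dyadic shells, which is impossible.

Some of our tools are classical. The reduction of the planar kernel to an elliptic integral goes back to \cite{DNPZ}. Ordering the frequencies in the weak formulation is standard in dimension three \cite{EV1,EV2,Lu,ST}, and the computation on power laws is Zakharov's transformation \cite{ZLF}. We prove \eqref{intro} by a first contact argument, as is usual for nonlocal equations \cite{CS}. Inequalities of Oleinik type were used for the Kompaneets equation in \cite{LLP}. The main difficulty is that the nonlinearity in \eqref{eq} has no evident sign at a contact point. It is dealt with in Proposition \ref{key}.

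\section{The Settings}

We regard radial functions as functions of $\omega=|\bk|^2$. The symbol $\langle\cdot\rangle$ denotes the average over the angles $\theta,\theta'\in(0,\pi/2)$.

A resonant quadruple is a rectangle. Write $\bk_3-\bk_1=\rho e$, with $\rho\in\mathbb R$ and $e$ on a half circle. The Jacobian $|\rho|$ cancels against $\delta(\Omega)=\delta(2\rho\,e\cdot(\bk_4-\bk_1))$. Taking as variables the squared coordinates of the vertices in the frame $(e,e^\perp)$, we get
\begin{equation}\label{rect}
Q_3[f](\omega_1)=\Big\langle\iint_{\mathbb R_+^2}\big[f_3f_4(f_1+f_2)-f_1f_2(f_3+f_4)\big]\frac{\dd a'\dd b'}{\sqrt{a'b'}}\Big\rangle,
\end{equation}
where $a=\omega_1\cos^2\theta$, $b=\omega_1\sin^2\theta$, $\omega_2=a'+b'$, $\omega_3=a'+b$ and $\omega_4=a+b'$. In the same way,
\begin{equation}\label{Q2}
Q_2[f]=\langle U(a)U(b)\rangle-\pi f\int_0^\infty f\dd\omega,\qquad U(a):=\int_0^\infty f(a+b')\frac{\dd b'}{\sqrt{b'}} .
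\end{equation}

The four frequencies can be written as $p,\ p+h,\ p+k,\ p+h+k$, where $p$ is the smallest one. In the variables $(\omega_3,\omega_4)$ the measure in \eqref{rect} is $S_p(h,k)\dd\omega_3\dd\omega_4$, with
\begin{equation}\label{S}
S_p(h,k)=\Big\langle\frac1{\sqrt{(h+p\cos^2\theta)(k+p\sin^2\theta)}}\Big\rangle
=\Big\langle\frac1{\sqrt{hk+p(p+h+k)\cos^2\theta}}\Big\rangle .
\end{equation}
The second form follows from the substitution $\tan\theta\mapsto\sqrt{k/(k+p)}\,\tan\theta$. The kernel $S$ is symmetric in $h,k$, homogeneous of degree $-1$ and nonincreasing in each variable, while $\sqrt k\,S$ is nondecreasing in $k$. We have, for $j\geq0$,
\begin{equation}\label{Sb}
\frac1{\sqrt{(p+h)(p+k)}}\le S_p(h,k)\le\frac1{\sqrt{hk}},\qquad
0\le S_p(h,k)-S_p(h,k+j)\le\frac{j\,S_p(h,k)}{k+j}.
\end{equation}

For a number $\lambda$ and a function $v$, we set
\[
B(\lambda,v)=v(p+h)v(p+k)\big[\lambda+v(p+h+k)\big]-\lambda v(p+h+k)\big[v(p+h)+v(p+k)\big].
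\]
The bracket in \eqref{rect} equals $B(f(p),f)$ if $\omega_1$ is the smallest or the largest frequency, and $-B(f(p),f)$ otherwise. The weak forms are therefore
\begin{align}
\int Q_3[f]\varphi&=\iiint_{\mathbb R_+^3}S_p(h,k)B(f(p),f)\,\Delta\varphi\dd p\dd h\dd k,\label{W3}\\
\int Q_2[f]\varphi&=\frac\pi2\iint_{\mathbb R_+^2}f(y)f(z)\big\langle\varphi(\omega')+\varphi(y+z-\omega')-\varphi(y)-\varphi(z)\big\rangle\dd y\dd z,\label{W2}
\end{align}
where $\Delta\varphi=\varphi(p)+\varphi(p+h+k)-\varphi(p+h)-\varphi(p+k)$ and $\omega'=y\cos^2\theta+z\cos^2\theta'$. By \eqref{Sb}, $|S\Delta\varphi|\le2\operatorname{Lip}\varphi$. Hence, for Lipschitz $\varphi$, the right sides of \eqref{W3} and \eqref{W2} are bounded multilinear forms on $L^1_1:=L^1(\mathbb R_+;(1+\omega)\dd\omega)$.

\begin{definition}
Let $F_0$ be a nonnegative measure on $[0,\infty)$ with finite mass $\mathscr M=\int\dd F_0$ and energy $\mathscr E=\int\omega\dd F_0$. A global weak solution of \eqref{eq} with datum $F_0$ is a nonnegative function $f$, bounded and continuous from $(0,\infty)$ to $L^1_1$, such that
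\begin{equation}\label{weak}
\int f(t)\varphi\dd\omega=\int\varphi\dd F_0+\int_0^t\!\!\int Q[f(s)]\varphi\dd\omega\dd s
\end{equation}
for all $t>0$ and all Lipschitz $\varphi$, the last term being defined by \eqref{W3}--\eqref{W2}.
\end{definition}

Such a solution conserves mass and energy. We will also use the Banach space $\mathscr X$ of Borel functions on $[0,\infty)$ with finite norm
\[
\|f\|_{\mathscr X}=\sup|f|+\int_0^\infty(1+\omega)^3|f|\dd\omega,
\]
and the closed convex cone $\mathscr K\subset\mathscr X$ of nonnegative, nonincreasing, right-continuous functions. Finally, we set
\[
L(t)=\max\{1,\sqrt t\}\quad\text{if }\sigma=0,\qquad L(t)=1\quad\text{if }\sigma>0 .
\]
We can now state the main result.

\begin{theorem}\label{main}
There is a universal constant $\gamma>0$ with the following property. Let $\sigma\ge0$ and $F_0=n_0\delta_0+f_0(\omega)\dd\omega$, where $n_0\ge0$, the function $f_0\ge0$ is nonincreasing on $(0,\infty)$, and
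\[
0<\int_0^\infty(1+\omega)^3f_0\dd\omega<\infty .
\]
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a global weak solution $f$ with datum $F_0$ such that $f(t,\cdot)$ is nonincreasing and
\begin{equation}\label{modulus}
\int_0^xf(t,\omega)\dd\omega\le C\left(\frac{t^{-3}+L(t)}{\log(1/x)}\right)^{\gamma}\qquad\text{for all }t>0,\ 0<x<1.
\end{equation}
The constant $C$ depends only on $F_0$ and $\sigma$. In particular, at every positive time the whole mass $\mathscr M$ is carried by an integrable function.
\item[(ii)] If $n_0=0$ and $f_0$ is bounded, then $f$ coincides with the unique solution in $C^1([0,T_{\max});\mathscr X)$ on its maximal interval of existence. If $T_{\max}<\infty$, that solution converges in $L^1_1$ as $t\uparrow T_{\max}$, so it forms no Dirac mass.
\end{itemize}
\end{theorem}

\begin{remark}
No smallness of the mass and no lower bound on the temperature is assumed. The disappearance of an initial condensate also distinguishes Theorem \ref{main} from the non-condensation theorem of \cite{LL2}, in which the atom at the origin does not interact and stays constant. For $\sigma=0$ the bound \eqref{modulus} cannot be uniform as $t\to\infty$; see Remark \ref{last}.
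\end{remark}

\begin{remark}
We do not prove that $T_{\max}=\infty$, nor that weak solutions are unique, and we do not treat data that are not monotone. Some restriction on the data seems to be needed. Since $S_0(1,1)=1$, the collision $(1,1)\to(0,2)$ formally creates an atom at the origin out of the measure $\delta_1+\delta_2$.
\end{remark}

\section{Monotone solutions}

\subsection{Propagation of monotonicity}

Every cubic term in \eqref{rect} contains $f_1f_2$ or $f_3f_4$. We have $\iint f_2\,(a'b')^{-1/2}\dd a'\dd b'=\pi\int f$ and $U^2\lesssim\|f\|_\infty\|f\|_1$. Moreover, $\omega_1\le\omega_3+\omega_4$. It follows that
\begin{equation}\label{tame}
\|Q[f]\|_\infty\lesssim(\sigma+\|f\|_\infty)\|f\|_1\|f\|_\infty,\qquad
\|Q[f]\|_{\mathscr X}\lesssim(\sigma+\|f\|_\infty)\|f\|_1\|f\|_{\mathscr X}.
\end{equation}
The same estimates show that $Q$ is locally Lipschitz on $\mathscr X$.

\begin{lemma}\label{mono}
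If $f\in\mathscr K$ and $N\ge\pi\|f\|_1(2\|f\|_\infty+\sigma)$, then $Q[f]+Nf\in\mathscr K$.
\end{lemma}

\begin{proof}
The loss terms are at most $Nf$, and right-continuity follows from dominated convergence. Only monotonicity needs a proof. The function $\langle U(a)U(b)\rangle$ is nonincreasing, so we may take $\sigma=0$. Approximating $f$ pointwise from below, we may assume that it is smooth and compactly supported.

We differentiate \eqref{rect} at $\omega_1=x>0$. The coefficient of $f'(x)$ is at least $-N$. By the symmetry between the indices $3$ and $4$, it remains to show that
\begin{equation}\label{m1}
\Big\langle a\iint f'(\omega_4)\,[f_2f_3+f_1(f_3-f_2)]\frac{\dd a'\dd b'}{\sqrt{a'b'}}\Big\rangle\le0 .
\end{equation}
Insert $f=\int\mathbf 1_{[0,\alpha)}|f'(\alpha)|\dd\alpha$, integrate in $a'$ and symmetrize. Write $[v]:=\sqrt{(a+v)_+}$. The left side of \eqref{m1} becomes a negative multiple of the integral of $J_1+J_2+J_3$ against $\prod_i|f'(\alpha_i)|\dd\alpha_i$, where
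\begin{gather*}
J_i=\int_0^{\min\{x,\alpha_i\}}\frac{\sqrt a\,\beta_i\dd a}{\sqrt{(x-a)(\alpha_i-a)}},\\
\beta_i=\sum_{(j,l)}\Big(\min\{[\alpha_j-\alpha_i],[\alpha_l-x]\}+\mathbf 1_{\alpha_j>x}\big([\alpha_l-x]-[\alpha_l-\alpha_i]\big)\Big).
\end{gather*}
The sum is over the two orderings of the indices different from $i$. We claim that $J_1+J_2+J_3\ge0$.

We may assume that $\alpha_1<\alpha_2<\alpha_3$ and that none of them equals $x$. Clearly $\beta_i\ge0$ if $\alpha_i>x$, and all $\beta_i$ are nonnegative if $\alpha_3<x$. So let $\alpha_1<x<\alpha_3$ and put $n=x-\alpha_1$. Then $\beta_2=2[-n]$, and only $J_1$ can be negative. For $x<\alpha<x+n$, the shift $a\mapsto a+n$ gives
\begin{equation}\label{m2}
\int_0^x\frac{\sqrt a\,[-n]\dd a}{\sqrt{(x-a)(\alpha-a)}}
=\int_0^{\alpha_1}\frac{\sqrt a\,[n]\dd a}{\sqrt{(\alpha_1-a)(\alpha-n-a)}}
\ge\int_0^{\alpha_1}\frac{\sqrt a\,[n]\dd a}{\sqrt{(\alpha_1-a)(x-a)}} .
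\end{equation}

{\it Case 1: $\alpha_2<x$.} Here $\beta_1\ge\min\{[\alpha_2-\alpha_1],[\alpha_3-x]\}-[\alpha_2-\alpha_1]$, so $\beta_1\geq0$ if $\alpha_3-x\ge\alpha_2-\alpha_1$. Otherwise $\alpha_3<x+n$, $\beta_3\ge[-n]$ and $\beta_1\ge-[n]$. Then $J_1+J_3\ge0$ by \eqref{m2}.

{\it Case 2: $\alpha_2>x$.} By concavity, $[\alpha_3-x]-[\alpha_3-\alpha_1]\ge[\alpha_2-x]-[\alpha_2-\alpha_1]$. Hence $\beta_1\ge4[\alpha_2-x]-2[\alpha_2-x+n]$, which is nonnegative if $\alpha_2\ge x+n$. Otherwise we use $\beta_1\ge-2\sqrt n\ge-2[n]$, and $J_1+J_2\ge0$ by \eqref{m2}.
\end{proof}

\subsection{Approximate solutions}

For $0<\delta<1$, let $\Pi_\delta$ replace a function on $[0,\delta)$ by its mean over that interval, and let $\Pi_0$ be the identity. These projections preserve the mass and the cone $\mathscr K$, and they are uniformly bounded on $\mathscr X$. Consider
\begin{equation}\label{approx}
\partial_tf=\Pi_\delta Q[f],\qquad f(0)\in\Pi_\delta\mathscr K .
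\end{equation}
This equation has a unique maximal $C^1$ solution in $\mathscr X$, and the mass is conserved. The solution stays in $\Pi_\delta\mathscr K$. Indeed, by Lemma \ref{mono}, the Picard iteration for
\[
f(t)=e^{-Nt}f(0)+\int_0^te^{-N(t-s)}\Pi_\delta\big(Q[f(s)]+Nf(s)\big)\dd s
\]
takes place in this cone when $N$ is large and $t$ is small. For $\delta>0$ we have $\|f\|_\infty\le\|f\|_1/\delta$, so the solution is global by \eqref{tame}.

Multiplying $f$ by a constant only rescales $t$ and $\sigma$, so we assume from now on that $\mathscr M=1$. We take $f_0$ right-continuous. Let $f^\delta$ be the solution of \eqref{approx} whose datum is obtained by spreading $F_0([0,\delta))$ uniformly over $[0,\delta)$, and set
\[
M(t,x)=\int_0^xf^\delta(t,\omega)\dd\omega,\qquad \mu_j(t)=\int_0^\infty\omega^jf^\delta(t,\omega)\dd\omega .
\]
Since $\|f^\delta(t)\|_\infty=M(t,\delta)/\delta$, the first bound in \eqref{tame} gives
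\begin{equation}\label{err}
\Big|\int(\Pi_\delta Q[f^\delta]-Q[f^\delta])\varphi\Big|\le\delta^2\|Q[f^\delta]\|_\infty\operatorname{Lip}_{[0,\delta]}\varphi\le CM(t,\delta)\operatorname{Lip}_{[0,\delta]}\varphi .
\end{equation}
Given $T>0$ and $\delta<\mathscr E/2$, let $T_\delta\in(0,T]$ be the largest time such that $\mathscr E/2\le\mu_1\le2\mathscr E$ on $[0,T_\delta]$. We will see in Section \ref{final} that $T_\delta=T$ for small $\delta$.

\begin{lemma}\label{moments}
There are $c_1,c_2\in(0,1)$, depending only on $F_0$ and $\sigma$, such that $X(t):=c_1L(t)$ satisfies
\begin{equation}\label{boundary}
X(t)f^\delta(t,X(t))\ge c_2/L(t)\qquad\text{for }0\le t\le T_\delta,
\end{equation}
provided that $\delta$ is small enough in terms of $F_0$, $\sigma$ and $T$.
\end{lemma}

\begin{proof}
We write $f=f^\delta$ and first show that $\mu_3\le CL^2$ and $\mu_2\ge cL$. With $W(h,k)=S_p(h,k)\Delta\varphi$, $y=p+h$ and $z=p+h+k$, formula \eqref{W3} reads
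\begin{equation}\label{ordered}
\int Q_3[f]\varphi=\iiint f(y)f(z)\Big(2f(p)\big[W(h,h+k)-W(h,k)\big]+f(p+k)W(h,k)\Big)\dd p\dd h\dd k .
\end{equation}
For $\varphi=\omega^2$ and $\varphi=\omega^3$ the error \eqref{err} is $O(\delta)$.

For $\varphi=\omega^3$ we have $W=3hk(2p+h+k)S$, so that $|\partial_kW|\lesssim z\sqrt{h/k}$. The square bracket in \eqref{ordered} is thus $O(yz)$, and $W\lesssim z\max\{y,p+k\}$. Hence \eqref{ordered} is $O(\mu_1^2)$. The average in \eqref{W2} equals $-\frac38(y^3+z^3)+\frac98yz(y+z)$. Therefore
\[
\mu_3'\le C+\tfrac{3\pi\sigma}8(3\mu_1\mu_2-\mu_3).
\]
As $\mu_2^2\le\mu_1\mu_3$, we obtain $\mu_3\le CL^2$ and $\mu_2\le CL$.

The bound $\mu_2\ge\mu_1^2$ suffices if $\sigma>0$. Let $\sigma=0$ and $\varphi=\omega^2$. Then $W=2hkS$ and $\partial_k(kS)\ge S/2$, so the square bracket is at least $(y-p)^2/\sqrt{yz}$. Using the monotonicity of $f$ and keeping only $z/2<y<z$, we find
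\begin{equation}\label{mu2}
\mu_2'\ge c\int_0^\infty M(t,z/2)\,z^2f(z)^2\dd z-C\delta .
\end{equation}
The function $M(t,\cdot)$ is concave and $M(t,4\mathscr E)\ge1/2$. The interval $[\mathscr E/8,8\mu_2/\mathscr E]$ carries energy at least $\mathscr E/4$. By the Cauchy--Schwarz inequality, $\mu_2'\ge c/\mu_2-C\delta\ge c'/L$ for small $\delta$, and so $\mu_2\ge cL$.

Finally, $\mu_2\le X\mu_1+Z^3f(X)+\mu_3/Z$ for any $Z>X$. We take $X/L$ small and $Z/L$ large, and obtain $f(X)\ge cL^{-2}$.
\end{proof}

\section{A lower bound on the local temperature}

\subsection{The collision operator at a contact point}

In this subsection $c$, $C$ and the constants implied by $\lesssim$ are absolute. We consider a function $f\in\mathscr K$ with $f(1)=1$ and numbers $0<\kappa'\le\kappa\le\kappa_0$ and $X\geq1$. We set
\[
r(\omega)=\omega^{\kappa-1},\qquad m=\int_0^1f\dd\omega,
\]
and assume that
\begin{gather}
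\kappa'm\ge K,\label{H1}\\
f\ge r\ \text{ on }[1,X],\qquad f(X)\ge A\,r(X),\label{H2}\\
\omega\,(r-f)(\omega)\le\kappa\int_\omega^1(f-r)_+\dd y\qquad\text{for }0<\omega<1.\label{H3}
\end{gather}

\begin{proposition}\label{key}
There are universal constants $\kappa_0\in(0,1/20]$, $A\ge8$ and $K\ge4$ such that \eqref{H1}--\eqref{H3} imply
\begin{equation}\label{keyineq}
Q_3[f](1)-\kappa'\int_0^1Q_3[f]\dd\omega\ \ge\ c\,m\Big(\kappa^2+\int_1^Xf\,(f-r)\frac{\dd y}{\sqrt y}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We sort the collisions by their smallest frequency $p$. For $0<p\le1$ put $\ell=1-p$, and define
\begin{align*}
H_p(\lambda,v)&=-2\int_0^\infty (S_pB)\big|_{k=\ell}\dd h+\int_0^\ell (S_pB)\big|_{k=\ell-h}\dd h,\\
I_p(\lambda,v)&=\iint_{h,k<\ell<h+k}S_pB\dd h\dd k,\qquad O_p(\lambda,v)=\iint_{h,k>\ell}S_pB\dd h\dd k,
\end{align*}
where $B=B(\lambda,v)$. By \eqref{rect} and \eqref{W3}, the left side of \eqref{keyineq} is $\Phi(f)$, with
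\[
\Phi(v)=\int_0^1\big(H_p+\kappa'I_p-\kappa'O_p\big)(f(p),v)\dd p+O_1(1,v).
\]
The first argument will always be $\lambda=f(p)\ge1$. We compare $\Phi(f)$ with $\Phi(r)$ in Steps 1--4 and estimate $\Phi(r)$ in Step 5. The constants do not depend on $\kappa_0,A,K$, which are fixed in Step 6.

\medskip
{\it Step 1: Excess and deficit.}

Since $f(X)\le1$, \eqref{H2} gives $X\ge A$. Let $f_*=\min\{f,r\}$ on $(0,X]$ and $f_*=0$ on $(X,\infty)$, and set
\[
g_+=f-f_*\ge0,\qquad g_-=r-f_*\ge0 .
\]
We claim that for $0<h<1$,
\begin{equation}\label{conv}
f_*(1+h)+f_*(1-h)-2\ge h^2/4,\qquad f_*(1-h)-f_*(1+h)\ge h/4 .
\end{equation}
The second bound follows from $f_*(1-h)\ge1$. For the first one, let $h\le1/2$. If $g_-(1-h)>0$, then $g_+\le r(1-h)-1\le2h$ on $(1-h,1)$, and \eqref{H3} gives $g_-(1-h)\le4\kappa h^2$. On the other hand, $r(1+h)+r(1-h)-2\ge(1-\kappa)(2-\kappa)h^2$. For $h>1/2$ we use $f_*(1-h)\ge f_*(1/2)\ge2^{1-\kappa}-\kappa$ and $f_*(1+h)\ge1/2$.

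With $\varsigma(h)=S_p(h,\ell-h)$, the excess is measured by
\[
P_p=\int_0^\ell\varsigma(h)(\lambda h^2+h)g_+(p+h)\dd h,\qquad
Y_p=\int_0^\infty\frac{f(p+h)g_+(1+h)}{\sqrt{p+h}}\dd h .
\]
We put $P=\int_0^1P_p\dd p$, $\eta=Y_1=\int_1^\infty fg_+y^{-1/2}\dd y$ and $\zeta=X^{2\kappa-3/2}$. Then
\begin{equation}\label{excess}
P\ge\frac m{12}\int_0^1g_+y^{3/2}\dd y,\qquad \eta\gtrsim A^2\zeta,\qquad\int_1^\infty r\,g_+\frac{\dd y}{\sqrt y}\lesssim\eta .
\end{equation}
To prove the first bound, let $\Gamma(y)=\int_0^yg_+$. By \eqref{H1}, $\Gamma(1)\ge m-1/\kappa\ge m/2$. We use $\varsigma(h)\ge(p+h)^{-1/2}$ and then, twice, Chebyshev's integral inequality for monotone functions:
\[
P\ge\int_0^1\frac{g_+(y)}{\sqrt y}\int_0^yf(p)(y-p)^2\dd p\dd y\ge\frac13\int_0^1y^{3/2}\,\Gamma\dd\Gamma\ge\frac{\Gamma(1)}6\int_0^1y^{3/2}\dd\Gamma .
\]
The second bound comes from the interval $[X/2,X]$ and \eqref{H2}. For the third, we use $r\le f$ on $[1,X]$ and $2rg_+\le fg_++r^2$ on $(X,\infty)$.

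The deficit on $(0,1)$ is controlled by the excess in the following form:
\begin{equation}\label{hardy}
\int_0^\ell\varsigma(h)(\lambda h^2+h)\Big(\frac1{1-h}+\frac1\ell\Big)g_-(p+h)\dd h\lesssim\kappa P_p .
\end{equation}
Indeed, by \eqref{H3}, Fubini's theorem and the inequality $h\le(p+h)\ell$, it is enough to show that $\int_0^j\varsigma(h)(1-h)^{-1}\dd h\lesssim j\varsigma(j)$ for $0<j<\ell$. The part $h\le1/2$ is bounded by using $\varsigma(h)\le S_p(h,\ell-j)\le\sqrt{j/h}\,\varsigma(j)$. The part $1/2<h<j$ is bounded, with $k=\ell-h$, by
\[
C\int_{\ell-j}^\infty\frac{\dd k}{\sqrt k\,(p+k)}\lesssim(1-j)^{-1/2}\le\varsigma(j).
\]

\medskip
{\it Step 2: The term $H_p$.}

If $v(1)=1$, then
\begin{align*}
H_p(\lambda,v)={}&2\int_0^\infty S_p(h,\ell)\Big(v(1+h)\big[\lambda+(\lambda-1)v(p+h)\big]-\lambda v(p+h)\Big)\dd h\\
&+\int_0^\ell\varsigma(h)\Big((\lambda+1)v(p+h)v(1-h)-\lambda v(p+h)-\lambda v(1-h)\Big)\dd h .
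\end{align*}
This is a quadratic polynomial in $v$. Its quadratic part has nonnegative coefficients, because $\lambda\ge1$. Its derivative at $v$ in a direction $g$ equals
\begin{equation}\label{lin}
\begin{aligned}
&2\int_0^\ell\chi_v(h)g(p+h)\dd h+2\lambda\int_0^\infty\big[S_p(h,\ell)-S_p(h+\ell,\ell)\big]g(1+h)\dd h\\
&+2(\lambda-1)\Big(\int_0^\infty S_p(h,\ell)v(p+h)g(1+h)\dd h+\int_\ell^\infty S_p(h,\ell)v(1+h)g(p+h)\dd h\Big),
\end{aligned}
\end{equation}
where
\begin{align*}
\chi_v(h)={}&\varsigma(h)\Big(\lambda\big[v(1+h)+v(1-h)-2\big]+v(1-h)-v(1+h)\Big)\\
&+\big[\varsigma(h)-S_p(h,\ell)\big]\Big(\lambda\big[1-v(1+h)\big]+v(1+h)\Big).
\end{align*}

First take $v=f_*$ and $g=g_+$. All terms are nonnegative, and $\chi_{f_*}\ge\varsigma\cdot(\lambda h^2+h)/4$ by \eqref{conv}. The quadratic part turns $f_*(p+h)$ into $f(p+h)$ in the third integral of \eqref{lin}. Since $S_p(h,\ell)\geq(p+h)^{-1/2}$, we get
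\[
H_p(\lambda,f)-H_p(\lambda,f_*)\ge\tfrac12P_p+2(\lambda-1)Y_p .
\]
Next, $H_p(\lambda,r)-H_p(\lambda,f_*)$ is at most \eqref{lin} with $v=r$ and $g=g_-$. By \eqref{Sb}, $\varsigma(h)-S_p(h,\ell)\le\varsigma(h)h/\ell$. Hence $\chi_r$ is bounded by a multiple of the weight in \eqref{hardy}. The other three integrals involve only $g_-=r$ on $(X,\infty)$, and by \eqref{Sb} they contribute $O(\lambda\ell^{-1/2}\zeta)$. Thus
\begin{equation}\label{stepH}
H_p(\lambda,f)-H_p(\lambda,r)\ge(\tfrac12-C\kappa)P_p+2(\lambda-1)Y_p-C\lambda\ell^{-1/2}\zeta .
\end{equation}

\medskip
{\it Step 3: The term $I_p$.}

Here $p+h,\,p+k<1$, and the largest frequency is $1+j$ with $0<j=h+k-\ell<\min\{h,k\}$. We pass from $f$ to $r$ in three moves.

We first replace $f(1+j)$ by $r(1+j)$. This increases $B$ by at most $2\lambda f(p+j)g_+(1+j)$. The integral of $S_p\dd h$ along a line $h+k=\text{const}$ is at most $\pi$, so $I_p$ increases by at most $2\pi\lambda Y_p$.

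After this, $B$ is nondecreasing in each of its two middle values as long as both are at least $1$. Replacing them by the values of $f_*$ therefore decreases $I_p$.

Finally we replace $f_*$ by $r$. By symmetry, $I_p$ increases by at most
\[
2\int_0^\ell g_-(p+h)\int_{\ell-h}^\ell S_p(h,k)\Big(\lambda\big[r(p+k)-r(1+j)\big]+r(p+k)\Big)\dd k\dd h .
\]
In the inner integral $S_p\le\varsigma(h)$, and the large parenthesis is $O\big((\lambda h+1)/(1-h)\big)$. So \eqref{hardy} applies, and
\begin{equation}\label{stepI}
I_p(\lambda,f)-I_p(\lambda,r)\ge-2\pi\lambda Y_p-C\kappa P_p .
\end{equation}

Both $\lambda$ and $Y_p$ are nonincreasing in $p$. By Chebyshev's inequality,
\[
\int_0^1\lambda Y_p\dd p\ge m\int_0^1Y_p\dd p\ge m\eta,\qquad \int_0^1\lambda\ell^{-1/2}\dd p\le2m .
\]
As $m\ge80$, estimates \eqref{stepH} and \eqref{stepI} give, for small $\kappa_0$,
\begin{equation}\label{inner}
\int_0^1\Big((H_p+\kappa'I_p)(\lambda,f)-(H_p+\kappa'I_p)(\lambda,r)\Big)\dd p\ge\tfrac14P+m\eta-Cm\zeta .
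\end{equation}

\medskip
{\it Step 4: The terms $O_p$.}

We write $O_p(\lambda,v)=N_p(v)-\lambda V_p(v)$, where
\begin{align*}
N_p(v)&=\iint_{y,z>1}S_p(y-p,z-p)\,v(y)v(z)v(y+z-p)\dd y\dd z,\\
V_p(v)&=2\iint_{1<y<z}v(y)v(z)\Big(e_p(y,z)-\mathbf 1_{z-y<\ell}\,S_p(y-p,z-y)\Big)\dd y\dd z,
\end{align*}
and $e_p(y,z)=S_p(y-p,z-y)-S_p(y-p,z-p)$. The term $-V_1$ has the wrong sign. It is compensated by $\kappa'\lambda V_p$, which expresses that the same collisions remove mass from $[0,1]$. We need the bounds
\begin{equation}\label{ep}
0\le e_p\le\frac{\sqrt{y-p}}{(z-p)\sqrt{z-y}},\qquad\text{and}\qquad e_p\ge\tfrac13e_1\quad\text{if }y\ge2 .
\end{equation}
The first is \eqref{Sb}. For the second, \eqref{S} gives $e_p=\frac12\big\langle\int_0^{E_p}(Z_p+s)^{-3/2}\dd s\big\rangle$ with
\[
Z_p=(y-p)(z-y)+pz\cos^2\theta\le2Z_1,\qquad E_p=(y-p)(y-p\sin^2\theta)\ge E_1 .
\]

Let $\psi(y,z)=f(y)f(z)-f_*(y)f_*(z)$. For $1<y<z$ we have
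\[
0\le\psi\le f(y)g_+(y)+r(y)g_+(z)\le g_+(y)+g_+(z).
\]
Since $\kappa'm\ge3$, the part $y\ge2$ of $\iint\psi e_1$ is at most $\kappa'\int_0^1\lambda\iint\psi e_p\dd p$. By \eqref{ep}, $\int_y^\infty e_1\dd z\le\pi$ and $\int_1^{\min\{2,z\}}e_1\dd y\lesssim z^{-3/2}$. So the part $y<2$ is $O(\eta)$, by \eqref{excess}. Since $y-p\ge\ell y$, we also have
\[
\iint_{0<z-y<\ell}\psi\,S_p(y-p,z-y)\le\iint_{0<z-y<\ell}\frac{\psi}{\sqrt{\ell y(z-y)}}\lesssim\eta .
\]
Moreover $V_1(f_*)\le V_1(r)$, and $V_p(r)-V_p(f_*)\le2\iint_{z>X}r(y)r(z)e_p\lesssim X^{2\kappa-1}\le\sqrt\zeta$.

We turn to $N_p$. By \eqref{Sb}, for every $\omega>1$,
\begin{equation}\label{line}
\int_{\{y,z>1,\ y+z-p=\omega\}}S_p(y-p,z-p)\,r(y)r(z)\dd y\lesssim r(\omega)\,\omega^{-1/2}.
\end{equation}
The difference $N_p(f)-N_p(f_*)$ is the sum of $\iint S_p(y-p,z-p)\,\psi\,f(y+z-p)$ and a nonnegative term, which is $O(\eta)$ by \eqref{line} and \eqref{excess}. The first of these is nondecreasing in $p$, because $f$ is nonincreasing and
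\[
S_p(y-p,z-p)=\big\langle(yz\cos^2\theta+(y-p)(z-p)\sin^2\theta)^{-1/2}\big\rangle .
\]
Hence $N_p(f)-N_p(f_*)\le N_1(f)-N_1(f_*)+C\eta$, and $N_1(f)\geq N_1(f_*)$. Finally $N_p(f_*)\le N_p(r)$, and $N_1(r)-N_1(f_*)\lesssim\zeta\lesssim\eta$ by \eqref{line}.

Adding these estimates to \eqref{inner}, we arrive at
\begin{equation}\label{compare}
\Phi(f)-\Phi(r)\ge\tfrac14P+m\eta-C(1+\kappa m)\eta-Cm\zeta-C\kappa m\sqrt\zeta .
\end{equation}

\medskip
{\it Step 5: The power law.}

Let $R_p(h,k)=S_p(h,k)\,r(p+h)\,r(p+k)\,r(p+h+k)$ and
\[
D_p(h,k)=-\Delta(1/r)=\kappa(1-\kappa)\int_0^h\!\!\int_0^k(p+s+s')^{-1-\kappa}\dd s'\dd s .
\]
Then $-S_pB(\lambda,r)=\lambda R_pD_p+(\lambda p^{1-\kappa}-1)R_p$, and therefore
\begin{equation}\label{Phir}
\Phi(r)=\int_0^1\Big(f(p)\,\Lambda_p[R_pD_p]+p^{1-\kappa}(g_+-g_-)(p)\,\Lambda_p[R_p]\Big)\dd p-\iint_{\mathbb R_+^2}R_1D_1 .
\end{equation}
Here $\Lambda_p=\Lambda^1_\ell+\kappa'\Lambda^2_\ell$, with
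\[
\Lambda^1_\ell[F]=2\int_0^\infty F(h,\ell)\dd h-\int_0^\ell F(h,\ell-h)\dd h,\qquad
\Lambda^2_\ell[F]=\iint_{h,k>\ell}F-\iint_{h,k<\ell<h+k}F .
\]
We claim that for $0<p<1$,
\begin{equation}\label{claim}
\Lambda_p[R_pD_p]\ge c\kappa^2-C\kappa\sqrt p,\qquad -C\le\Lambda_p[R_p]\le C\ell^{-1/2}.
\end{equation}

For $1/2\le p\le1$ we have $D_p\lesssim\kappa\sqrt{hk}$ and $R_p\lesssim(hk)^{-1/2}(1+h)^{-5/4}(1+k)^{-5/4}$. These bounds give \eqref{claim} in this range, and also $\iint R_1D_1\lesssim\kappa$.

Let $p<1/2$ and $q=p/\ell\in(0,1)$. By homogeneity, $\Lambda^i_\ell[R_p]$ and $\Lambda^i_\ell[R_pD_p]$ equal $\Lambda^i_1[R_q]$ and $\Lambda^i_1[R_qD_q]$, up to factors in $[1,8]$. For symmetric $F$,
\[
\Lambda^1_1[F]=2\int_0^{1/2}\big[F(h,1)-F(h,1-h)\big]\dd h+2\int_{1/2}^\infty F(h,1)\dd h .
\]
Hence $|\Lambda^1_1[F]|+|\Lambda^2_1[F]|\lesssim\|F\|_*$, where
\[
\|F\|_*=\sup_{h\le1/2\le k\le1}h^{3/2}\big(|F|+|\partial_kF|\big)+\sup_{h,k\ge1/2}(hk)^{5/4}|F| .
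\]
Put $\rho=(q\min\{h,k\})^{-1/2}$. We differentiate the first formula in \eqref{S} and the definition of $D_q$, and use $s+s'\ge\sqrt{ss'}$. For $i,j\in\{0,1\}$ this gives
\[
|\partial_q^i(k\partial_k)^jR_q|\lesssim\rho^i(hk)^{\kappa-3/2}(h+k)^{\kappa-1},\qquad
|\partial_q^i(k\partial_k)^jD_q|\lesssim\kappa\,\rho^i(hk)^{(1-\kappa)/2}.
\]
Thus $\|R_q\|_*\lesssim1$ and $\|\partial_q(R_qD_q)\|_*\lesssim\kappa q^{-1/2}$, so that $\|R_qD_q-R_0D_0\|_*\lesssim\kappa\sqrt q$.

It remains to consider $F=R_0D_0$, which is homogeneous of degree $2\kappa-3$ and integrable on $\{h+k>1\}$. Zakharov's substitution $h=y/(1-y)$ in the first integral of $\Lambda_1^1$ gives
\[
\Lambda^1_1[F]=\int_0^1F(y,1-y)\Big(y^{1-2\kappa}+(1-y)^{1-2\kappa}-1\Big)\dd y\ge c\kappa^2,
\]
because both factors are nonnegative, and at least $c\kappa$ on $[1/4,3/4]$. By Fubini's theorem and homogeneity, $\Lambda^2_1[F]=\int_1^\infty\Lambda^1_x[F]\dd x=\Lambda^1_1[F]/(1-2\kappa)\ge0$. This proves \eqref{claim}.

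By \eqref{H3}, $\int_0^1g_-p^{1-\kappa}\ell^{-1/2}\dd p\lesssim\kappa\int_0^1g_+p^{1-\kappa}\dd p$. Since $f\le r+g_+$, we deduce from \eqref{Phir} and \eqref{claim} that
\begin{equation}\label{power}
\Phi(r)\ge c\kappa^2m-C\kappa-C\int_0^1g_+(p)\big(\kappa\sqrt p+p^{1-\kappa}\big)\dd p .
\end{equation}

\medskip
{\it Step 6: Choice of the constants.}

Let $\vartheta\in(0,1)$. Writing $p=\kappa^2s$ and using $\kappa^{-2\kappa}\le3$, we see that
\[
\kappa\sqrt p+p^{1-\kappa}\le\vartheta\kappa^2+C_\vartheta\kappa^{-1}p^{3/2}.
\]
By \eqref{excess} and $\kappa m\ge K$, the integral in \eqref{power} is at most $\vartheta\kappa^2m+C_\vartheta P/K$. We also have $\kappa\le\kappa^2m/K$, $\kappa\sqrt\zeta\le\vartheta\kappa^2+\zeta/\vartheta$ and $\zeta\lesssim\eta/A^2$. So \eqref{compare} and \eqref{power} give
\[
\Phi(f)\ge\Big(c-C\vartheta-\frac CK\Big)\kappa^2m+\Big(\frac14-\frac{C_\vartheta}K\Big)P+\Big(1-C\kappa_0-\frac C{\vartheta A^2}\Big)m\eta .
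\]
We fix $\vartheta$ and $\kappa_0$ small, and then $A$ and $K$ large. This proves \eqref{keyineq}.
\end{proof}

The quadratic operator has the same sign.

\begin{lemma}\label{quad}
Under the assumptions of Proposition \ref{key}, $Q_2[f](1)-\kappa'\int_0^1Q_2[f]\dd\omega\ge0$.
\end{lemma}

\begin{proof}
Let $n=\int_4^\infty f$, so that $\int_0^\infty f\le m+3+n$. By \eqref{H2}, $U(1)\ge\int_1^8y^{-1}(y-1)^{-1/2}\dd y\ge3\pi/4$. For $a<1$, monotonicity gives
\[
U(a)-U(1)\ge\int_0^{1-a}\big(f(a+b')-1\big)\frac{\dd b'}{\sqrt{b'}}\ge0,
\]
and hence $\langle U(\cos^2\theta)-U(1)\rangle\ge m-1$. By \eqref{Q2},
\[
Q_2[f](1)\ge U(1)^2+\tfrac{3\pi}2(m-1)-\pi(m+3+n).
\]
Now take $\varphi=\mathbf 1_{[0,1]}$ in \eqref{W2}. Pairs with $y,z\le1$ contribute a nonpositive amount. Pairs with $y,z>1$ contribute the integral over $[0,1]$ of the gain term of $Q_2[f\mathbf 1_{(1,\infty)}]$, which is at most $U(1)^2$. If $y\le1<z$, the average in \eqref{W2} is at most $1$ for $z\le2$, at most $0$ for $z>2$, and at most $-1/3$ for $z>4$. Thus $\int_0^1Q_2[f]\le U(1)^2+\pi m-\pi mn/3$. The quantity in the statement is therefore at least
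\[
\pi\big((\tfrac12-\kappa')m-\tfrac92\big)+\pi n\big(\tfrac13\kappa'm-1\big)\ge0 .\qedhere
\]
\end{proof}

\subsection{The barrier}

Let $\kappa_0,A,K$ be as in Proposition \ref{key}, and put $\nu=\kappa_0/2$ and $\tau=\min\{t,1\}$. We define
\[
w(t,x)=\frac{\varepsilon\tau^3}{L(t)}\,(1+z^\nu),\qquad z=\frac x{\tau^4L(t)},
\]
and extend $w$ continuously by $w(0,x)=0$. The term $z^\nu$ is what allows the barrier to grow from zero.

\begin{proposition}\label{barrier}
There is $\varepsilon>0$, depending only on $F_0$ and $\sigma$, such that for $\delta$ as in Lemma \ref{moments},
\begin{equation}\label{oleinik}
xf^\delta(t,x)>w(t,x)M(t,x)^K\qquad\text{for }0\le t\le T_\delta,\quad0<x\le X(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f^\delta$ and $G=xf-wM^K$. For $x\le X(t)$ we have $w\le2\varepsilon/L$. We require $2A\varepsilon\le c_2$ and $4K\varepsilon\le\kappa_0$. Then \eqref{boundary} gives
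\begin{equation}\label{bdry}
Xf(t,X)\ge A\,w(t,X).
\end{equation}

{\it Step 1: The first contact.} We have $G>0$ at $t=0$. We also have $G>0$ for $x<\delta$, where $xf=M$, and for $X/A<x\le X$, by \eqref{bdry}. The function $G$ is lower semicontinuous in $(t,x)$ and continuous in $t$. If \eqref{oleinik} fails, there are therefore a first time $t>0$ and a point $x\in[\delta,X/A]$ such that
\[
G(t,x)=0,\qquad \partial_t^-G(t,x)\le0,\qquad G(t,\cdot)\ge0\ \text{ on }(0,X],
\]
where $\partial_t^-$ is the left derivative. We fix this time and drop it from the notation. Set
\[
\Theta=xf(x),\qquad M=M(x),\qquad \kappa'=\frac{K\Theta}M=KM^{K-1}w(x)\le\frac{\kappa_0}2 .
\]
Since $x\ge\delta$, the projection in \eqref{approx} affects neither $f(x)$ nor $M(x)$. Hence
\begin{equation}\label{contact}
xQ[f](x)-\kappa'\int_0^xQ[f]\dd\omega\le M^K\partial_t^-w\le
\begin{cases}3\Theta/t&\text{if }t\le1,\\0&\text{if }t>1.\end{cases}
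\end{equation}

{\it Step 2: Verification of \eqref{H1}--\eqref{H3}.} Let
\[
\tilde f(\omega)=\frac{f(x\omega)}{f(x)},\qquad \tilde X=\frac Xx,\qquad s=\frac{z^\nu}{1+z^\nu},\qquad\kappa=\kappa'+s\nu\le\kappa_0 .
\]
Then $m=M/\Theta$, so $\kappa'm=K$. Put $v(\omega)=w(x\omega)/w(x)=1-s+s\omega^\nu\ge\omega^{s\nu}$. For $0<\omega\le\tilde X$, the inequality $G\ge0$ and convexity give
\begin{equation}\label{b1}
\omega\tilde f(\omega)\ge v(\omega)\Big(\frac{M(x\omega)}M\Big)^K\ge\omega^{s\nu}\Big(1+\kappa'\int_1^\omega\tilde f\Big).
\end{equation}
On the other hand, since $\kappa'\le\kappa$, concavity gives
\begin{equation}\label{b2}
\omega r(\omega)=\omega^{s\nu}(\omega^\kappa)^{\kappa'/\kappa}\le\omega^{s\nu}\Big(1+\kappa'\int_1^\omega r\Big).
\end{equation}
So $\omega(\tilde f-r)\ge\kappa'\omega^{s\nu}\int_1^\omega(\tilde f-r)$. For $\omega<1$ this implies \eqref{H3}. On $[1,\tilde X]$ it implies $\tilde f\ge r$, by Gronwall's lemma. Then \eqref{b2}, \eqref{b1} and \eqref{bdry} yield
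\[
\tilde Xr(\tilde X)\le v(\tilde X)\Big(\frac{M(X)}M\Big)^K\le\frac{w(X)}\Theta\le\frac{\tilde X\tilde f(\tilde X)}A,
\]
which completes the proof of \eqref{H2}.

{\it Step 3: The contradiction.} We have $Q_j[f](x\omega)=xf(x)^jQ_j[\tilde f](\omega)$ for $j=2,3$. By Proposition \ref{key} and Lemma \ref{quad}, the left side of \eqref{contact} is at least
\begin{equation}\label{gain}
c\,\frac{\Theta^2M}x\Big(\kappa^2+\int_1^{\tilde X}\tilde f\,(\tilde f-r)\frac{\dd y}{\sqrt y}\Big)>0 .
\end{equation}
This is a contradiction if $t>1$.

Let $t\le1$. On $[2,3]$, \eqref{b1} and \eqref{b2} give $\omega(\tilde f-r)\ge v(\omega)-\omega^{s\nu}\ge c\,s(1-s)$, by the strict convexity of $s\mapsto\omega^{s\nu}$. On $[\tilde X/2,\tilde X]$ we have $\tilde f-r\ge\tilde f(\tilde X)/2$. We now use $X=c_1$, \eqref{boundary}, $x=t^4z$ and $\Theta=\beta t^3(1+z^\nu)$, where $\beta=\varepsilon M^K\leq1$. With constants independent of $\varepsilon$, \eqref{gain} is at least
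\[
c\,\Theta M\Big(\frac{s(1-s)\Theta}x+\frac{\sqrt x}\Theta\Big)
=\frac{c\,\Theta M}t\cdot\frac{\beta z^{\nu-1}+\beta^{-1}z^{1/2}}{1+z^\nu}
\ge\frac{c\,\Theta M}{2t}\,\beta^{-1/4}\ge\frac{c\,\Theta}{2t}\,\varepsilon^{-1/4}.
\]
In the first inequality we kept the first term if $z\le\beta^{3/2}$ and the second one otherwise, and used $\nu\le1/6$. In the second we used $K\ge4$. For small $\varepsilon$ this contradicts \eqref{contact}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

We begin with (i). Fix $T>0$. By Proposition \ref{barrier}, $x\partial_xM\ge\varepsilon\tau^3L^{-1}M^K$ for almost every $x\le c_1$. Integrating from $x$ to $c_1$, we get
\[
M(t,x)^{1-K}\ge(K-1)\,\varepsilon\tau^3L(t)^{-1}\log(c_1/x).
\]
We use this for $x\le c_1^2$, and $M\le1$ otherwise. It follows that $f^\delta$ satisfies \eqref{modulus} on $(0,T_\delta]$, with $\gamma=1/(K-1)$ and a constant independent of $\delta$ and $T$. By dominated convergence,
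\begin{equation}\label{vanish}
\int_0^{T_\delta}M(t,\delta)\dd t\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
By \eqref{err} with $\varphi=\omega$, we deduce that $\sup_{[0,T_\delta]}|\mu_1-\mathscr E|\to0$. Hence $T_\delta=T$ for small $\delta$.

Let $0<t_0<T$. The functions $f^\delta(t)$, for $t\in[t_0,T]$, are nonincreasing, have mass one and bounded third moments, and satisfy \eqref{modulus}. By Helly's theorem they lie in a fixed compact subset of $L^1_1$. By \eqref{W3}, \eqref{W2} and \eqref{err}, they are uniformly Lipschitz in time for the bounded Lipschitz distance between measures. On a compact subset of $L^1_1$, this distance is uniformly equivalent to the norm. The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence $\delta\to0$ along which $f^\delta\to f$ in $C([t_0,T];L^1_1)$, for all $0<t_0<T<\infty$.

The limit is nonincreasing in $\omega$ and satisfies \eqref{modulus}. We pass to the limit in the weak form of \eqref{approx}. The forms \eqref{W3} and \eqref{W2} are bounded on $L^1_1$, so their time integrals converge by dominated convergence. The error \eqref{err} disappears by \eqref{vanish}. We obtain \eqref{weak}, and (i) is proved.

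For (ii), let $\bar f\in C^1([0,T_{\max});\mathscr X)$ be the solution of \eqref{approx} with $\delta=0$ and datum $f_0$. It takes values in $\mathscr K$, and
\[
f^\delta(t)-\bar f(t)=\Pi_\delta\int_0^t\big(Q[f^\delta]-Q[\bar f]\big)\dd s+\Pi_\delta\bar f(t)-\bar f(t).
\]
Since $\bar f(t)$ is right-continuous at the origin, $\Pi_\delta\bar f(t)\to\bar f(t)$ in $\mathscr X$, uniformly on compact subsets of $[0,T_{\max})$. By Gronwall's lemma, $f^\delta\to\bar f$ on such sets. Hence $f=\bar f$ on $(0,T_{\max})$. The last assertion follows from the continuity of $f$ in $L^1_1$ at $T_{\max}$. \qed

\begin{remark}\label{last}
Let $\sigma=0$. By \eqref{mu2}, the bound $\mu_2\le CL$ and Fatou's lemma,
\[
\int_0^T\!\!\int_x^\infty z^2f(t,z)^2\dd z\dd t\le C_x\sqrt T\qquad\text{for all }x>0,\ T\ge1 .
\]
So $f(t_n)\rightharpoonup\mathscr M\delta_0$ along a sequence $t_n\to\infty$. By \eqref{modulus}, this concentration is slow: for $t\geq1$, an interval $[0,x]$ that holds half of the mass has length $x\ge e^{-C\sqrt t}$.
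\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} L.~Arkeryd and A.~Nouri. On the Cauchy problem with large data for a space-dependent Boltzmann--Nordheim boson equation. arXiv:1601.06927, 2016.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. Regularity theory for fully nonlinear integro-differential equations. {\em Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem{CL} S.~Cai and X.~Lu. Convergence and non-convergence to Bose--Einstein condensation. arXiv:2501.10073, 2025.

\bibitem{CCLR} J.~A. Ca\~nizo, J.~A. Carrillo, Ph. Lauren\c cot, and J.~Rosado. The Fokker--Planck equation for bosons in 2D: well-posedness and asymptotic behavior. {\em Nonlinear Anal.}, 137:291--305, 2016.

\bibitem{CJPPR} C.~Connaughton, C.~Josserand, A.~Picozzi, Y.~Pomeau, and S.~Rica. Condensation of classical nonlinear waves. {\em Phys. Rev. Lett.}, 95:263901, 2005.

\bibitem{DNPZ} S.~Dyachenko, A.~C. Newell, A.~Pushkarev, and V.~E. Zakharov. Optical turbulence: weak turbulence, condensates and collapsing filaments in the nonlinear Schr\"odinger equation. {\em Phys. D}, 57:96--160, 1992.

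\bibitem{EV1} M.~Escobedo and J.~J.~L. Vel\'azquez. Finite time blow-up and condensation for the bosonic Nordheim equation. {\em Invent. Math.}, 200:761--847, 2015.

\bibitem{EV2} M.~Escobedo and J.~J.~L. Vel\'azquez. On the theory of weak turbulence for the nonlinear Schr\"odinger equation. {\em Mem. Amer. Math. Soc.}, 238(1124), 2015.

\bibitem{LLP} C.~D. Levermore, H.~Liu, and R.~L. Pego. Global dynamics of Bose--Einstein condensation for a model of the Kompaneets equation. {\em SIAM J. Math. Anal.}, 48:2454--2494, 2016.

\bibitem{LiLu} W.~Li and X.~Lu. Global existence of solutions of the Boltzmann equation for Bose--Einstein particles with anisotropic initial data. arXiv:1706.06235, 2017.

\bibitem{Lu} X.~Lu. The Boltzmann equation for Bose--Einstein particles: condensation in finite time. {\em J. Stat. Phys.}, 150:1138--1176, 2013.

\bibitem{LZ} X.~Lu and X.~Zhang. On the Boltzmann equation for 2D Bose--Einstein particles. {\em J. Stat. Phys.}, 143:990--1019, 2011.

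\bibitem{LL1} S.~Luo and J.-G. Liu. Bose--Einstein condensation without an initial low-energy concentration assumption. arXiv:2609.01436, 2026.

\bibitem{LL2} S.~Luo and J.-G. Liu. Condensation and non-condensation in the quasilinear 4-wave kinetic equation. arXiv:2610.25207, 2026.

\bibitem{Naz} S.~Nazarenko. {\em Wave Turbulence}. Lecture Notes in Physics 825. Springer, 2011.

\bibitem{Nor} L.~W. Nordheim. On the kinetic method in the new statistics and its application in the electron theory of conductivity. {\em Proc. Roy. Soc. London A}, 119:689--698, 1928.

\bibitem{ST} G.~Staffilani and M.-B. Tran. Condensation and non-condensation times for 4-wave kinetic equations. arXiv:2407.18533, 2024.

\bibitem{ZLF} V.~E. Zakharov, V.~S. L'vov, and G.~Falkovich. {\em Kolmogorov Spectra of Turbulence I: Wave Turbulence}. Springer, 1992.

\end{thebibliography}

\end{document}
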